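\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}{Question}
\newtheorem*{conj*}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\bM}{\overline{\mathcal M}}

\title{Blow-ups and tautological Gromov--Witten classes of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Levine--Pandharipande conjecture for every smooth projective threefold birational to a smooth Fano threefold: all its Gromov--Witten classes are tautological in cohomology. This covers all rational threefolds and all $105$ families of Fano threefolds. The main step is that the conjecture is a birational invariant in dimension three.
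\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fan \cite{Fan} proved that the Gromov--Witten invariants of a projective bundle or a blow-up are determined by those of its ingredients and by topological data. These invariants are numbers extracted from cohomology classes on $\bM_{g,n}$. The basic open problem about the classes themselves is the following.

\begin{conj*}[Levine--Pandharipande \cite{LP}]
The Gromov--Witten classes of a smooth complex projective variety lie in the tautological ring $RH^*(\bM_{g,n})$.
\end{conj*}

We call a variety \emph{tautological} if the conjecture holds for it, in all genera and with arbitrary insertions. We do not prove the conjecture in general. Our main result is the following case.

\begin{thmx}[=Theorem \ref{main}]\label{thmA}
Every smooth projective threefold birational to a smooth Fano threefold is tautological. In particular, all smooth Fano threefolds and all smooth projective rational threefolds are tautological.
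\end{thmx}

\subsection{Background}
For toric and rational homogeneous varieties the conjecture follows from virtual localization \cite{GP}. Janda \cite{Jan} proved it for curves, building on \cite{FP}. Arg\"uz, Bousseau, Pandharipande and Zvinkine \cite{ABPZ} proved it for complete intersections in projective space. The closest work to ours is that of Maulik and Ranganathan \cite{MR}, surveyed in \cite{Ran}. They treat varieties with a normal crossings degeneration whose strata are already known to be tautological, for example complete intersections in products of projective spaces.

\subsection{Techniques and difficulties}
An arbitrary rational threefold comes with no torus action and no useful degeneration. It is related to $\Pp^3$ by blow-ups and blow-downs, so we need to pass through both. Degeneration to the normal cone expresses the classes of a variety through those of its blow-up. The other direction requires inverting the degeneration formula.

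For numerical invariants this inversion is due to Hu, Li and Ruan \cite{HLR}, and the projective bundles that occur in it are handled by Fan's recursion. We carry out both arguments for cohomology classes. In each case the leading term is the desired class itself, with no factor of positive degree, so one can solve for it.

The irrational Fano threefolds not covered by \cite{ABPZ} are then degenerated to unions of rational threefolds. Odd insertions are removed by the monodromy argument of \cite{ABPZ}.

\subsection{Consequences and remarks}
The statements on bundles and blow-ups hold in every dimension.

\begin{thmx}[=Proposition \ref{bundle}, Theorem \ref{blowup}, Corollary \ref{birational}]
Let $Z$ be a tautological variety.
\begin{enumerate}
\item $\Pp(V)$ is tautological for every vector bundle $V$ on $Z$.
\item If $Z$ is embedded in a smooth projective variety $Y$, then $Y$ is tautological if and only if $Bl_ZY$ is.
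\end{enumerate}
Consequently, being tautological is a birational invariant of smooth projective varieties of dimension at most three.
\end{thmx}

Theorem \ref{thmA} does not cover all rationally connected threefolds.

\begin{ques}
Are all conic bundles over rational surfaces, all del Pezzo fibrations, and all resolutions of terminal Fano threefolds tautological?
\end{ques}

\section{Statement of the main theorem}

Varieties are complex, and cohomology has rational coefficients. Let $X$ be smooth and projective. For $2g-2+n>0$, let $\rho:\bM_{g,n}(X,\beta)\to\bM_{g,n}$ be the stabilization map, and put
\[
\Omega^X_{g,n,\beta}(\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n)
=\rho_*\Big(\prod_{i=1}^n\psi_i^{k_i}ev_i^*\alpha_i\cap[\bM_{g,n}(X,\beta)]^{vir}\Big)\in H^*(\bM_{g,n}).
\]
The class is \emph{primary} if all $k_i$ vanish.

\begin{defn}
$X$ is \emph{tautological} if all its primary classes lie in $RH^*(\bM_{g,n})$.
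\end{defn}

The descendant classes are then tautological too, by Lemma \ref{twisted}. The property is invariant under deformation in smooth projective families.

\begin{thm}\label{main}
Let $X$ be a smooth projective threefold which is birational to a smooth Fano threefold. Then $X$ is tautological.
\end{thm}

Let $D\subset X$ be a smooth divisor. Relative stable maps with $n$ interior points and $\ell$ labeled relative points define classes
\[
\Omega^{X,D}_{g,\beta}\big(\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n\,\big|\,(\mu_1,\delta_1),\ldots,(\mu_\ell,\delta_\ell)\big)\in H^*(\bM_{g,n+\ell}),
\]
where $\mu_i\geq1$ are the contact orders and $\delta_i\in H^*(D)$. The pair $(X,D)$ is \emph{tautological} if all these classes are.

We use the following known results.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] Smooth projective curves are tautological \cite{Jan}.
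\item[(b)] Smooth complete intersections in projective space are tautological \cite{ABPZ}.
\item[(c)] If $X$ and $D$ are tautological, then so is $(X,D)$ \cite{ABPZ}. This is the version for classes of the reconstruction theorem of \cite{MP}.
\item[(d)] Let $\X\to B$ be a projective family over a smooth curve, with smooth total space and a reduced simple normal crossings fiber $\X_0$. Suppose that all components of $\X_0$ and all their intersections are tautological. Then the primary classes of a smooth fiber with insertions restricted from $\X$ are tautological \cite{MR}.
\end{enumerate}
\end{thm}

Recall that $RH^*$ is closed under products and under push-forward by forgetful and gluing maps. It is also closed under pull-back by the gluing map $\bM_{g,n+2}\to\bM_{g+1,n}$ \cite[Appendix A]{GP2}.

\begin{rmk}\label{graphs}
The splitting, localization and degeneration formulas are sums over graphs, with the K\"unneth decomposition of a diagonal class at each node. Stabilizing the source curve contracts some vertices and forgets some half-edges at the others. A contracted vertex contributes a number. The remaining vertex classes are pushed forward by forgetful and gluing maps. So a graph contributes a tautological class whenever its vertex classes are tautological. We use this without further comment.
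\end{rmk}

\section{Twisted Gromov--Witten classes}

For a vector bundle $V$ on $X$, write $V_{g,n,\beta}=R\pi_*f^*V$, where $\pi$ is the universal curve over $\bM_{g,n}(X,\beta)$ and $f$ is the universal map. The following lemma is standard. We record the bounds on genus and degree because they are needed for an induction.

\begin{lem}\label{twisted}
Fix an ample class $A$ on $X$ and integers $g_0,d$. Suppose that the primary classes of $X$ with $g\leq g_0$ and $(A,\beta)\leq d$ are tautological. Let $P$ be a polynomial in classes of the form $\psi_i$, $ev_i^*\alpha$ and $ch_k(V_{g,n,\beta})$. Then $\rho_*(P\cap[\bM_{g,n}(X,\beta)]^{vir})$ is tautological in the same range of $g$ and $\beta$.
\end{lem}

\begin{proof}
We first remove the Chern characters one at a time. Grothendieck--Riemann--Roch \cite[Appendix 1]{CG} writes $ch_k(V_{g,n,\beta})\cap[\bM_{g,n}(X,\beta)]^{vir}$ as a sum of three kinds of terms:
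\begin{itemize}
\item descendant classes pushed forward from $\bM_{g,n+1}(X,\beta)$;
\item descendant classes at the existing markings;
\item descendant classes pushed forward by gluing maps.
\end{itemize}
The remaining Chern characters are preserved by pull-back under the forgetful map. Under a gluing map they split as a sum over the components, up to an evaluation class at the node. The pull-back of $\psi_i$ under the forgetful map differs from $\psi_i$ by the $i$-th section, which is a copy of $\bM_{g,n}(X,\beta)$. None of these operations increases the genus or the degree. We are therefore reduced to descendant classes.

The difference $\psi_i-\rho^*\psi_i$ is the virtual divisor on which the $i$-th marking lies on a contracted rational tail. By the splitting axiom, it is the sum of the virtual classes of
\[
\bM_{0,2}(X,\beta_1)\times_X\bM_{g,n}(X,\beta-\beta_1),\qquad \beta_1\neq0.
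\]
The lemma follows by induction on $(A,\beta)$ and then on the total power of the $\psi_i$.
\end{proof}

\section{Computing classes on a projective bundle}

We follow the recursion of \cite[Section 4]{Fan}, pushing forward to $\bM_{g,n}$ instead of integrating. Here $\Pp(V)$ denotes the bundle of lines in $V$.

\begin{prop}\label{bundle}
Let $S$ be tautological and let $V$ be a vector bundle of rank $r$ on $S$. Then $\Pp(V)$ is tautological.
\end{prop}

\subsection{Fiber classes}
Let $\pi:\Pp(V)\to S$ be the projection, and let $\beta$ be $k\geq0$ times the class of a line in a fiber. Then $\bM_{g,n}(\Pp(V),\beta)$ is the bundle over $S$ with fiber $\bM_{g,n}(\Pp^{r-1},k)$ associated to the frame bundle of $V$. Its virtual class is the fiberwise virtual class capped with $e(\mathbb E^\vee\boxtimes T_S)$, where $\mathbb E$ is the Hodge bundle \cite[Section 1.2]{MP}.

Put $H=c_1(\sO_{\Pp(V)}(1))$. Every insertion is a sum of classes $H^a\pi^*\sigma$. Consider the push-forward to $S\times\bM_{g,n}$ of $\prod_i ev_i^*H^{a_i}$ capped with the fiberwise virtual class. It is obtained from a $GL_r$-equivariant Gromov--Witten class of $\Pp^{r-1}$ by substituting the Chern classes of $V$. By localization \cite{GP}, that equivariant class lies in $H^*(BGL_r)\otimes RH^*(\bM_{g,n})$. Multiplying by $e(\mathbb E^\vee\boxtimes T_S)\prod_i\sigma_i$ and integrating over $S$ gives a tautological class.

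\subsection{Localization formula}
Fix $g_0$. After twisting $V$ by a sufficiently negative line bundle, we may assume that $H$ is ample and that
\[
(H,\beta)>g_0\quad\text{for every effective $\beta$ with }\pi_*\beta\neq0.
\]
We prove the proposition for all $g\leq g_0$ by induction on $(H,\beta)$. Fiber classes have been dealt with, so assume $\pi_*\beta\neq0$.

Let $\C^*$ act on $X=\Pp(V\oplus\sO)$ by scaling $V$, with equivariant parameter $\lambda$. The fixed loci are $X_0=S$, with normal bundle $V$, and $X_\infty=\Pp(V)$, with normal bundle $\sO(1)$ of weight $-\lambda$. Let $h$ be the equivariant hyperplane class, which restricts to $\lambda$ on $X_0$ and to $H$ on $X_\infty$. Lift $\alpha=H^a\pi^*\sigma$ to $\tilde\alpha=h^a\sigma$. Since $\rho$ is proper,
\begin{equation}\label{poly}
\Omega^X_{g,n,\beta}(\tilde\alpha_1,\ldots,\tilde\alpha_n)\in H^*(\bM_{g,n})[\lambda].
\end{equation}

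Apply virtual localization to \eqref{poly}. The graph with one vertex over $X_\infty$ and no edges contributes
\[
(-\lambda)^{-m}\Big(\Omega^{\Pp(V)}_{g,n,\beta}(\alpha_1,\ldots,\alpha_n)+O(\lambda^{-1})\Big),\qquad m=1-g+(H,\beta)>0.
\]
The coefficient of $\lambda^{-m}$ in \eqref{poly} vanishes. So the desired class is, up to sign, the coefficient of $\lambda^{-m}$ in the sum over the other graphs.

Curves in $X_0$ have $h$-degree zero, so each of these graphs has an edge. Edges have positive $h$-degree. Hence every vertex $v$ over $X_\infty$ has $g_v\leq g_0$ and $(H,\beta_v)<(H,\beta)$. The vertex terms are twisted descendant classes of $S$ or $\Pp(V)$, and the edges contribute insertions to them; see \cite[Section 4.4]{Fan}. The vertex terms over $X_0$ are tautological by Lemma \ref{twisted}. Those over $X_\infty$ are tautological by the same lemma and the induction hypothesis. This proves Proposition \ref{bundle}.\qed

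\section{Blow-ups}

Let $\iota:Z\hookrightarrow Y$ be an embedding of connected smooth projective varieties, of codimension $c\geq2$ and with normal bundle $N$. Let $p:\tilde Y\to Y$ be the blow-up, $j:E=\Pp(N)\hookrightarrow\tilde Y$ the exceptional divisor, and $\pi:E\to Z$ the projection.

\begin{thm}\label{blowup}
Suppose that $Z$ is tautological. The following are equivalent.
\begin{enumerate}
\item $Y$ is tautological.
\item The primary classes of $(\tilde Y,E)$ with interior insertions in $p^*H^*(Y)$ are tautological.
\item $\tilde Y$ is tautological.
\end{enumerate}
\end{thm}

\subsection{The two degenerations}
Put $P=\Pp(N\oplus\sO)$ and $P'=\Pp_E(\sO(-1)\oplus\sO)$. We apply the degeneration formula \cite{Li} to the degenerations to the normal cones of $Z$ and $E$,
\begin{equation}\label{degen}
Y\rightsquigarrow\tilde Y\cup_EP,\qquad \tilde Y\rightsquigarrow\tilde Y\cup_EP'.
\end{equation}
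The total spaces map to $Y$ and $\tilde Y$ respectively, so the formula applies to each curve class separately. By Proposition \ref{bundle}, the varieties $E$, $P$ and $P'$ are tautological. By Theorem \ref{known}(c), so are the pairs $(P,E)$ and $(P',E)$.

Three of the implications follow at once. Theorem \ref{known}(c) gives (3)$\Rightarrow$(2). The first degeneration gives (2)$\Rightarrow$(1), with the insertions lifted by pull-back from $Y$.

For (2)$\Rightarrow$(3), write each insertion as $p^*\alpha+j_*\sigma$ and use the second degeneration, as in \cite[Section 6]{Fan}. Lift $p^*\alpha$ by pull-back. Lift $j_*\sigma$ by push-forward from the proper transform of $E\times\A^1$. This proper transform misses the component $\tilde Y$ of the special fiber, so only insertions from $Y$ occur on that component.

It remains to prove (1)$\Rightarrow$(2). We adapt the correspondence of \cite{HLR}.

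\subsection{Lifting of relative conditions}
Let $\iota_0:Z\to P$ be the zero section. For $\mu\geq1$, let $M_{k,\mu}$ be the space of genus $0$ relative stable maps to $(P,E)$ of degree $\mu$ in a fiber, with $k$ interior points and one relative point of order $\mu$. Its virtual dimension is
\begin{equation}\label{vdim}
\dim Z+c\mu+c-2+k.
\end{equation}
Let $ev_\infty:M_{k,\mu}\to E$ be evaluation at the relative point. Since $c\mu\geq2$, the number \eqref{vdim} exceeds $\dim E=\dim Z+c-1$. Therefore
\begin{equation}\label{unmarked}
(ev_\infty)_*[M_{0,\mu}]^{vir}=0.
\end{equation}

Define an $H^*(Z)$-linear map
\[
T:H^*(Z)[\psi]\to\bigoplus_{\mu\geq1}H^*(E),\qquad
T(\psi^d\theta)_\mu=\mu\,(ev_\infty)_*\big(\psi_1^d\,ev_1^*\iota_{0*}\theta\cap[M_{1,\mu}]^{vir}\big).
\]
We regard the target as the space of linear combinations of relative conditions $(\mu,\delta)$.

\begin{lem}\label{surj}
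The map $T$ is well defined and surjective.
\end{lem}

\begin{proof}
We have $T(\psi^d\theta)_\mu=\pi^*\theta\cdot t_{d,\mu}$, where $t_{d,\mu}$ has complex degree $d-c(\mu-1)$ by \eqref{vdim}. So only finitely many $\mu$ occur for each $d$.

Write $d=c(\mu-1)+m$ with $0\leq m\leq c-1$. For degree reasons, $t_{d,\mu'}$ restricts to zero on the fibers $\Pp^{c-1}$ of $\pi$ when $\mu'\neq\mu$. The restriction of $t_{d,\mu}$ is a multiple of $\xi^m$, where $\xi$ is the hyperplane class. The multiple is $\mu$ times the following relative invariant of $(\Pp^c,\Pp^{c-1})$, computed in \cite[Section 7]{HLR}:
\[
\big\langle\psi^d[pt]\,\big|\,(\mu,\xi^{c-1-m})\big\rangle_{0,\mu}=\frac{\mu^{c-1-m}}{(\mu!)^c}\neq0.
\]
The classes $1,\xi,\ldots,\xi^{c-1}$ form a basis of $H^*(E)$ over $H^*(Z)$. So $T$ is surjective modulo the ideal $H^{>0}(Z)$. This ideal is nilpotent, so $T$ is surjective.
\end{proof}

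\subsection{Inverting the degeneration formula}
Assume that $Y$ is tautological, and fix an integral ample class $A$ on $Y$. We must show that
\begin{equation}\label{rel}
\Omega^{\tilde Y,E}_{g,\tilde\beta}\big(p^*\alpha_1,\ldots,p^*\alpha_n\,\big|\,(\mu_1,\delta_1),\ldots,(\mu_\ell,\delta_\ell)\big)
\end{equation}
is tautological. Put $\beta=p_*\tilde\beta$. The class $\tilde\beta$ is determined by $\beta$ and by $(E,\tilde\beta)=\sum_i\mu_i$.

Suppose that $(A,\beta)=0$ and that the moduli space is nonempty. Then $\tilde\beta$ is a nonnegative multiple of a line in a fiber of $\pi$. That line has $E$-degree $-1$, so $\tilde\beta=0$ and $\ell=0$. In this case \eqref{rel} is a polynomial in the Chern classes of $\mathbb E$.

For $(A,\beta)>0$, we use induction on
\[
\big((A,\beta),\,g,\,n,\,\ell\big)
\]
in lexicographic order. By Lemma \ref{surj}, choose $u_i\in H^*(Z)[\psi]$ with $T(u_i)=(\mu_i,\delta_i)$. The absolute class
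\begin{equation}\label{abs}
\Omega^Y_{g,n+\ell,\beta}(\alpha_1,\ldots,\alpha_n,\iota_*u_1,\ldots,\iota_*u_\ell)
\end{equation}
is tautological by Lemma \ref{twisted}.

Compute \eqref{abs} with the first degeneration in \eqref{degen}. Lift each $\alpha_i$ by pull-back, and each $\iota_*u_i$ by push-forward from the proper transform of $Z\times\A^1$. The last $\ell$ markings then lie on $P$. The result is a sum over connected bipartite graphs, and the classes of the vertices over $P$ are tautological. It remains to examine the vertices $v$ over $\tilde Y$. Write $\beta_v$ for the image in $Y$ of the curve class at $v$.

\begin{enumerate}
\item If $(A,\beta_v)<(A,\beta)$ for all such $v$, the graph is tautological by induction. So assume $(A,\beta_v)=(A,\beta)$ for one of them. Any other vertex over $\tilde Y$ would have $A$-degree zero, hence no edges, which contradicts connectedness. Thus $v$ is the only vertex over $\tilde Y$. All vertices over $P$ have fiber classes, and $\beta_v=\beta$.

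\item If $g_v<g$, induction applies again. So assume $g_v=g$. The graph is then a tree, and each vertex over $P$ has genus $0$ and exactly one edge.

\item If $v$ carries fewer than $n$ interior markings, induction applies. So assume that it carries all of the first $n$.

\item By \eqref{unmarked}, we may assume that every vertex over $P$ carries a marking. So $v$ has at most $\ell$ edges. If it has fewer than $\ell$, induction applies.
\end{enumerate}

In the remaining graphs, each of the last $\ell$ markings lies alone on a vertex over $P$. These markings label the edges, so the graphs have no automorphisms. Stabilization contracts each vertex over $P$ and turns its node into the corresponding marking. The vertex carrying $\iota_*u_i$, together with the multiplicity of its edge, imposes the relative condition $T(u_i)$ on $v$.

Hence the sum of the remaining graphs is exactly \eqref{rel}. So \eqref{rel} differs from \eqref{abs} by a tautological class. This proves Theorem \ref{blowup}.\qed

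\begin{cor}\label{birational}
If all smooth projective varieties of dimension at most $d-2$ are tautological, then being tautological is a birational invariant of smooth projective varieties of dimension $d$. This holds unconditionally for $d\leq3$. In particular, smooth projective rational varieties of dimension at most three are tautological.
\end{cor}

\begin{proof}
By weak factorization \cite{AKMW}, two birational smooth projective varieties are joined by blow-ups and blow-downs with smooth centers, through smooth projective varieties. The centers have dimension at most $d-2$. Apply Theorem \ref{blowup} to one connected component of a center at a time. For $d\leq3$ the centers are points and curves, which are tautological by Theorem \ref{known}(a). Finally, $\Pp^d$ is tautological by Proposition \ref{bundle}.
\end{proof}

\section{Degenerations to rational threefolds}

\subsection{Odd insertions}
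The classes in $H^3$ of a threefold need not extend over a degeneration. The next lemma removes them, using the idea of \cite{ABPZ}.

\begin{lem}\label{odd}
Let $X$ be a smooth projective threefold with $b_1(X)=0$. Suppose that $X$ lies in a smooth projective family whose monodromy acts trivially on $H^{even}(X)$ and has Zariski dense image in $Sp(H^3(X))$. If the primary classes of $X$ with even insertions are tautological, then $X$ is tautological.
\end{lem}

\begin{proof}
Put $W=H^3(X)$. A subgroup of finite index in the monodromy group fixes all integral curve classes, and it is still Zariski dense in $Sp(W)$. Fix $g$, $\beta$ and even insertions $\alpha_1,\ldots,\alpha_n$. Inserting $m$ further classes from $W$ gives a linear map
\[
F:W^{\otimes m}\to H^*(\bM_{g,n+m})/RH^*(\bM_{g,n+m}).
\]
By deformation invariance, $F$ is $Sp(W)$-invariant. Since $Sp(W)$ is reductive, it suffices to show that $F$ kills the invariant tensors.

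There are no nonzero invariant tensors for odd $m$. For $m=2k$, the first fundamental theorem of invariant theory says that they are spanned by the permutations of $\Delta_W^{\otimes k}$. Here $\Delta_W\in W\otimes W$ is the $(3,3)$ K\"unneth component of the diagonal $\Delta$.

The difference $\Delta-\Delta_W$ is a sum of products of even classes. So it is enough to treat insertions consisting of even classes and some number $a$ of copies of $\Delta$. By the genus reduction axiom, the resulting class is the pull-back, under gluing maps, of a class of genus $g+a$ with even insertions. It is therefore tautological.
\end{proof}

To verify the monodromy hypothesis we use Deligne's criterion \cite[4.4]{Del}. Suppose that a subgroup of $Sp(W)$ acts irreducibly on $W\otimes\C$ and is generated by symplectic transvections. Then it is Zariski dense. Irreducibility holds when the vanishing cycles defining the transvections span $W$ and form a single orbit up to sign.

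\subsection{Double covers}

\begin{prop}\label{double}
Let $Y$ be a smooth projective rational threefold with $b_3(Y)=0$. Let $L$ be a very ample line bundle on $Y$ whose general section vanishes on a rational surface. Then a double cover $X\to Y$ in the total space of $L$, branched along a smooth member of $|2L|$, is tautological.
\end{prop}

\begin{proof}
Choose general sections $s\in H^0(L)$ and $f\in H^0(2L)$. Put $D=\{s=0\}$ and $\Gamma=\{s=f=0\}$. Consider the family
\[
y^2=s^2+tf
\]
over a neighborhood of $t=0$. Its general fiber is a deformation of $X$. Its special fiber consists of two copies $\{y=\pm s\}$ of $Y$ meeting along $D$.

The total space is singular exactly along the copy of $\Gamma$ in the special fiber. There it has the local equation $uv=tf$, with $u=y-s$ and $v=y+s$. Blowing up the divisor $\{t=u=0\}$ gives a projective small resolution. The new special fiber is
\[
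Bl_\Gamma Y\cup_DY.
\]
Its strata are rational, hence tautological by Corollary \ref{birational}.

By the Lefschetz theorem for cyclic covers, $H^i(Y)\cong H^i(X)$ for $i\leq2$. By hard Lefschetz, all even classes of $X$ are then pulled back from $Y$, so they extend over the family. By Theorem \ref{known}(d), the classes of $X$ with even insertions are tautological.

It remains to check the hypothesis of Lemma \ref{odd} for the family of all smooth covers $y^2=f$. Let $X$ be the general one. Let $D'\subset X$ be the preimage of $D$, and put $U=X\setminus D'$. The surface $D'$ is a double cover of $D$ with ample branch curve, so $b_1(D')=0$. The exact sequence
\[
H_3(U)\to H_3(X)\to H_1(D')
\]
shows that the first map is surjective. Since $b_3(Y)=0$, the covering involution acts on $H_3(X)$ by $-1$. So $H_3(X)$ is the image of the anti-invariant part of $H_3(U)$.

Now $U$ is a fiber of the Morse function $y^2-f/s^2$ on $(Y\setminus D)\times\A^1$. This function has no singularities at infinity, because $\Gamma$ is smooth. The anti-invariant part of $H_3(U)$ maps to zero in $H_3((Y\setminus D)\times\A^1)$, so it is spanned by vanishing cycles. Hence $H_3(X)$ is spanned by the vanishing cycles of covers with one node. These form a single orbit up to sign, because the discriminant of the very ample system $|2L|$ is irreducible. Deligne's criterion and Lemma \ref{odd} finish the proof.
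\end{proof}

\subsection{The double Veronese cone}

\begin{prop}\label{veronese}
A smooth sextic hypersurface $X\subset\Pp(1,1,1,2,3)$ is tautological.
\end{prop}

\begin{proof}
Use coordinates $x_0,x_1,x_2,z,y$ of weights $1,1,1,2,3$. Let $s=x_0z+c_3(x)$, where $c_3$ is a general cubic form, and let $f=z^3+\cdots$ be a general sextic in $x$ and $z$. Consider again the family $y^2=s^2+tf$ near $t=0$. Its general fiber is a deformation of $X$. Its special fiber consists of two copies of $\Pp(1,1,1,2)$ meeting along the rational surface $D=\{s=0\}$.

The total space is singular along the curve $\{t=y=s=f=0\}$ and at the point $o=\{t=x=y=0\}$. These are disjoint, because $f(o)\neq0$.

In the chart $z=1$ around $o$, we can solve the equation for $t$:
\[
t=uv/f,\qquad u=y-s,\quad v=y+s.
\]
So near $o$ the total space is $\C^4/\{\pm1\}$, with coordinates $u,v,x_1,x_2$. Blowing up $o$ resolves this singularity. The exceptional divisor is $\Pp^3$, and $t$ vanishes on it to order one. The proper transforms of $\{u=0\}$ and $\{v=0\}$ meet it transversally in two distinct planes.

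Next blow up one of the two original components, as in Proposition \ref{double}. This resolves the singular curve and changes nothing elsewhere. We obtain a smooth total space whose special fiber is reduced with simple normal crossings. Its strata are:
\begin{itemize}
\item $\Pp^3$ and two resolutions of $\Pp(1,1,1,2)$;
\item two planes and a resolution of $D$;
\item a line.
\end{itemize}
All of them are rational. The even cohomology of $X$ is generated by $c_1(\sO(6))$, which extends over the family. So the classes with even insertions are tautological by Corollary \ref{birational} and Theorem \ref{known}(d).

For the monodromy, take $X$ to be $y^2+z^3+x_1^6+x_2^6=x_0^6$. The open set $U=\{x_0\neq0\}$ is the Milnor fiber of the isolated singularity $y^2+z^3+x_1^6+x_2^6$. Its complement is a smooth del Pezzo surface, so $H_3(U)\to H_3(X)$ is surjective. Adding a general linear function morsifies the singularity, and the resulting fibers still compactify to sextics in $\Pp(1,1,1,2,3)$. The vanishing cycles of an isolated hypersurface singularity span the homology of its Milnor fiber and form a single orbit up to sign \cite{AGV}. Deligne's criterion and Lemma \ref{odd} apply.
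\end{proof}

\section{Proof of Theorem \ref{main}}

By Corollary \ref{birational}, we may assume that $X$ is a smooth Fano threefold and that it is not rational. We use the classification of Iskovskikh and Mori--Mukai, with the rationality results collected in \cite{IP}, and the standard numbering of the families. An irrational smooth Fano threefold belongs to one of the seventeen families listed below. By deformation invariance, it suffices to treat one member of each.

\medskip\noindent{\bf Complete intersections.}
The families 1.2, 1.3, 1.4 and 1.13 contain the complete intersections of types $(4)$, $(2,3)$, $(2,2,2)$ and $(3)$. These are tautological by Theorem \ref{known}(b).

\medskip\noindent{\bf Double covers.}
Each family in the following table contains a double cover of $Y$ branched along a member of $|2L|$. Here $V_5$ is the quintic del Pezzo threefold, $Fl_3$ is the variety of complete flags in $\C^3$, and $D\in|L|$ is general.
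\begin{center}
\begin{tabular}{c|c|c|c}
family & $Y$ & $L$ & $K_D^2$\\ \hline
1.1 & $\Pp^3$ & $\sO(3)$ & 3\\
1.5 & $V_5$ & $\sO(1)$ & 5\\
1.12 & $\Pp^3$ & $\sO(2)$ & 8\\
2.2 & $\Pp^1\times\Pp^2$ & $\sO(1,2)$ & 5\\
2.6 & $Fl_3$ & $\sO(1,1)$ & 6\\
2.8 & $Bl_{pt}\Pp^3$ & $-\frac12K_Y$ & 7\\
3.1 & $(\Pp^1)^3$ & $\sO(1,1,1)$ & 6
\end{tabular}
\end{center}
In every row, $Y$ is rational with $b_3(Y)=0$, the line bundle $L$ is very ample, and $D$ is a del Pezzo surface. So Proposition \ref{double} applies.

\medskip\noindent{\bf The double Veronese cone.}
The family 1.11 is covered by Proposition \ref{veronese}.

\medskip\noindent{\bf Birational models of the above.}
The members of 1.7 are birational to smooth cubic threefolds. The members of 2.5 and 2.11 are blow-ups of smooth cubic threefolds. The members of 2.1 and 2.3 are blow-ups of members of 1.11 and 1.12, respectively. All of these are tautological by Corollary \ref{birational}.

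\medskip
This completes the proof of Theorem \ref{main}.\qed

\end{document}
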